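\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Limit cycles versus zones]{Superlinear growth of the number of limit cycles of continuous piecewise linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34A36, 34C05, 34C07, 52C45}
\keywords{Piecewise linear systems, limit cycles, Hilbert's sixteenth problem, transition maps, Davenport--Schinzel sequences}

\begin{abstract}
A continuous planar piecewise linear differential system with two zones has at most one limit cycle. For systems whose zones are separated by $n$ parallel lines, the known constructions give a number of limit cycles proportional to $n$. We prove that no linear upper bound exists: for some constant $c>0$ and every large $n$, such a system can have $n^{1+c}$ nested hyperbolic limit cycles. Superlinear growth occurs even among systems with only one equilibrium. The proofs realize long compositions of exponentials, logarithms and powers as Poincar\'e maps. Their fixed points are obtained from families of segments whose upper envelopes have superlinear complexity.
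\end{abstract}

\maketitle

\section{Introduction}

Planar piecewise linear systems have served as models of oscillators since the work of Andronov, Vitt and Khaikin \cite{AVK}. Counting their limit cycles is a version of Hilbert's sixteenth problem in which the number of zones takes the place of the degree.

We consider the systems with zones separated by $n$ parallel lines,
\begin{equation}\label{sys}
\dot\x=A_i\x+\mathbf b_i\quad\text{if}\quad \xi_i\leqslant x_1\leqslant \xi_{i+1},\qquad i=0,\dots,n,
\end{equation}
where $\x=(x_1,x_2)^T\in\R^2$ and $-\infty=\xi_0<\xi_1<\dots<\xi_{n+1}=+\infty$. The vector field is always assumed to be continuous. A limit cycle is an isolated periodic orbit. It is hyperbolic if the derivative of its Poincar\'e map is different from one. Let $H(n)$ be the supremum of the number of limit cycles of system \eqref{sys}. Since superfluous lines are allowed, $H$ is nondecreasing.

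The equality $H(1)=1$ was conjectured by Lum and Chua \cite{LC} and proved by Freire et al.\ \cite{FPRT}. Carmona, Fern\'andez-S\'anchez and Novaes \cite{CFN1} gave a short proof based on an integral characterization of Poincar\'e half-maps. With the same tool they showed that a discontinuous system with two zones separated by a line has at most eight crossing limit cycles \cite{CFN2}. A recent preprint by Xu and Yu \cite{XY} lowers this number to its optimal value, three.

For arbitrary $n$, attention has centered on the subfamily
\begin{equation}\label{ton}
\dot x=F(x)-y,\qquad \dot y=x,
\end{equation}
where $F$ is continuous and piecewise linear with $n$ corners. Tonnelier \cite{T} conjectured that its maximum number of limit cycles is $n$, and Chen et al.\ \cite{CLZZ} constructed examples with $n$. Cai et al.\ \cite{CCJL} then disproved the conjecture by finding $3n-4$ limit cycles. They also obtained the upper bound $2^{28(n+1)^2}$ for this subfamily. If $F$ has $n$ jumps instead of corners, $4n-2$ limit cycles are possible \cite{CJLL}. We know of no better lower bound in the literature for the full family \eqref{sys}.

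These constructions obtain their limit cycles by adjusting free parameters, and system \eqref{sys} has only $3n+6$ of them. So the failure of Tonnelier's conjecture leaves open whether it was wrong only by a constant factor.

\medskip
\noindent{\bf Question.} {\it Is the number of limit cycles of a continuous planar piecewise linear system bounded by a constant times the number of zones?}
\medskip

Our main result answers this question in the negative, by a power of $n$.

\begin{theorem}\label{main}
There exists $c>0$ such that, for every sufficiently large $n$, some continuous system \eqref{sys} has at least $n^{1+c}$ nested hyperbolic limit cycles. In particular, $H(n)\geqslant n^{1+c}$ for large $n$.
\end{theorem}

The limit cycles of Theorem \ref{main} surround many equilibria. The next result shows that linear bounds fail without them as well. Here $\alpha(n)$ denotes the inverse Ackermann function, which tends to infinity.

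\begin{theorem}\label{second}
There exists $c'>0$ such that, for every sufficiently large $n$, some continuous system \eqref{sys} with exactly one equilibrium has at least $c'n\,\alpha(n)$ nested hyperbolic limit cycles.
\end{theorem}

The exponent $c$ given by our proof is extremely small, and we do not determine the true order of $H(n)$. Moreover, our examples do not belong to the subfamily \eqref{ton}.

The proofs combine several known ideas. The source of superlinearity is the theorem of Hart and Sharir \cite{HS} on Davenport--Schinzel sequences, in the geometric form due to Wiernik and Sharir \cite{WS}. It is the only nonelementary result that we use. Compositions of translated power maps are a familiar model for Poincar\'e maps; see, for instance, \cite{DR}. Long compositions of one-dimensional maps also appear in the recent power lower bound of Liu, Qin and Sun \cite{LQS} for polynomial vector fields, for which a quartic bound is given in \cite{Lu}. The evaluation of formulas by means of commutators is in the spirit of Barrington \cite{B} and Ben-Or and Cleve \cite{BC}. The step that turns the factor $\alpha(n)$ into a power is Lemma \ref{exp}: a first order displacement function can be exponentiated at the price of multiplying the number of zones by a constant.

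Section \ref{sec:prel} collects the preliminaries: the Li\'enard canonical form, the transition maps across strips, and the envelopes of segments. Theorems \ref{main} and \ref{second} are proved in Sections \ref{sec:main} and \ref{sec:second}. Section \ref{sec:ex} shows the mechanism on three segments, and Section \ref{sec:concl} discusses what remains open.

\section{Li\'enard canonical form, transition maps and envelopes}\label{sec:prel}

In this section we reduce the construction of limit cycles to a problem about compositions of elementary functions, and we state the combinatorial result that will solve it.

\subsection{Li\'enard canonical form}
We look for our examples among the systems
\begin{equation}\label{cf}
\dot x=F(x)-y,\qquad \dot y=g(x),
\end{equation}
where $F$ and $g$ are continuous and piecewise linear. These are systems of type \eqref{sys}, and \eqref{cf} is the usual Li\'enard canonical form of that family \cite{CFPT}. Let $f=F'$, which is an arbitrary step function, and let $v=y-F(x)$. In each zone, system \eqref{cf} reads
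\begin{equation}\label{xv}
\dot x=-v,\qquad \dot v=g(x)+f(x)v .
\end{equation}
Orbits move to the left where $v>0$ and to the right where $v<0$. In both regions they cross the vertical lines transversally and satisfy
\begin{equation}\label{abel}
\frac{dv}{dx}=-f(x)-\frac{g(x)}{v}.
\end{equation}

\subsection{Transition maps}
A \emph{block with $k$ zones} is a pair $(f,g)$ defined on an interval $[x_-,x_+]$ that is divided into $k$ subintervals. On each subinterval $f$ is constant and $g$ is affine. We also require that $g$ be continuous and $g(x_-)=g(x_+)=0$. Thanks to the last condition, translated blocks can be placed side by side to form a new block.

The \emph{transition map} $\tau$ of a block sends $v(x_+)$ to $v(x_-)$ for the solutions of \eqref{abel} that are positive on all of $[x_-,x_+]$. It is increasing and analytic. For example, one zone with $g=0$ produces any prescribed translation $v\mapsto v+b$, defined whenever $v>0$ and $v+b>0$. We call this a \emph{translation zone}.

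A \emph{model with $k$ zones} is a map $A\circ\tau\circ B$, where $A$ and $B$ are increasing affine maps and $\tau$ is the transition map of a block with $k$ zones. The model is \emph{positive} if $g\geqslant0$ and \emph{negative} if $g\leqslant0$.

\begin{lemma}\label{models}
\textup{(a)} The inverse of a positive model is a negative model with the same number of zones.

\textup{(b)} If $\phi_1$ and $\phi_2$ are models with $k_1$ and $k_2$ zones, then $\phi_2\circ\phi_1$ is a model with $k_1+k_2+1$ zones. From right to left, its block consists of the block of $\phi_1$, a translation zone, and the block of $\phi_2$ with $f$ and $g$ multiplied by positive constants.
\end{lemma}

\begin{proof}
If $v(x)$ solves \eqref{abel}, then $v(-x)$ solves it for the pair $(-f(-x),-g(-x))$. This proves (a).

For (b), write $\phi_i=A_i\circ\tau_i\circ B_i$ and $B_2(A_1(v))=a(v+b)$ with $a>0$. If $v$ solves \eqref{abel} for $(f,g)$, then $v/a$ solves it for $(f/a,g/a^2)$. Hence $\tilde\tau_2(v)=\tau_2(av)/a$ is a transition map, and
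\[
\phi_2(\phi_1(z))=A_2\Big(a\,\tilde\tau_2\big(\tau_1(B_1(z))+b\big)\Big).
\]
Wherever this expression is defined, both $\tau_1(B_1(z))$ and $\tau_1(B_1(z))+b$ are positive. So the addition of $b$ is performed by a translation zone.
\end{proof}

The \emph{positive letters} are the increasing affine maps and the maps
\[
z\mapsto e^z,\qquad z\mapsto -1/z\quad(z<0),\qquad z\mapsto z^r\quad(z>0,\ r>1).
\]
The \emph{negative letters} are their inverses, which include $\log z$ and $-1/z$ on $z>0$. A \emph{word of length $\ell$} is a composition of $\ell$ letters, taken on its natural domain. This domain is an open interval, on which the word is analytic with positive derivative. The inverse of a word is a word of the same length.

\begin{lemma}\label{letters}
On every compact subinterval of its domain, a positive \textup(resp.\ negative\textup) letter is a uniform limit of positive \textup(resp.\ negative\textup) models with three zones.
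\end{lemma}

\begin{proof}
By Lemma \ref{models}(a) and monotonicity, it suffices to treat positive letters. For affine maps we take $f=g=0$. The other letters come from the passage near a node.

Fix $\rho>1$, put $\lambda=\sqrt\rho$, and consider \eqref{xv} with $g(x)=x$ and $f=-\lambda-1/\lambda$. The functions $p=\lambda x-v$ and $q=v-x/\lambda$ satisfy
\[
\dot p=-p/\lambda,\qquad \dot q=-\lambda q,\qquad p+q=(\lambda-1/\lambda)\,x .
\]
Thus $q|p|^{-\rho}$ is a first integral, and the vertical lines are the level sets of $p+q$. Moreover, $v>0$ as long as $q>0$ and $x\geqslant0$. We start on the line $p+q=a$, with $a$ large, at the point $p=-z$, $q=a+z$. On this line $v$ equals $z$ plus a constant.

Suppose first that $z$ ranges over a compact subset of $(0,\infty)$. Since $q$ decays faster than $|p|$, the orbit reaches the line $x=0$, where $v=q=-p$. At that point $v^{1-\rho}=(a+z)z^{-\rho}$, so that
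\begin{equation}\label{up}
a^{1/(\rho-1)}\,v\longrightarrow z^{\rho/(\rho-1)}\qquad\text{uniformly as } a\to\infty .
\end{equation}

Suppose now that $z$ ranges over a compact subset of $(-\infty,0)$. The orbit stays in the sector $p,q>0$ and reaches every line $p+q=b$ with $0<b<a$. On that line $v$ equals $q$ plus a constant, and
\[
q=(a+z)(-z)^{-\rho}(b-q)^\rho,\qquad 0<q<b .
\]
Let $a\to\infty$ and $b\to0$ in such a way that $ab^{\rho-1}\to0$. Then $q/b\leqslant ab^{\rho-1}(-z)^{-\rho}\to0$, and therefore
\begin{equation}\label{down}
\frac{q}{ab^\rho}\longrightarrow(-z)^{-\rho}\qquad\text{uniformly.}
\end{equation}

In both cases we have used a single zone, on which $g\geqslant0$. To obtain a block, we attach on each side a zone where $f=0$ and $g$ is affine and vanishes at the outer end. As the widths of these two zones tend to zero, their effect tends to the identity, uniformly on compact subsets of $v>0$.

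Since $\rho/(\rho-1)$ is an arbitrary number greater than one, \eqref{up} gives the letters $z^r$. Letting $\rho\to1$ in \eqref{down} gives $-1/z$. Finally, after an affine change of $z$, \eqref{down} gives $(1-z/\rho)^{-\rho}$, which tends to $e^z$ as $\rho\to\infty$.
\end{proof}

We say that a function \emph{changes sign $N$ times} if it takes nonzero values of alternating signs at some points $z_0<\dots<z_N$ of its domain.

\begin{proposition}\label{real}
Let $W$ be a word of length $\ell$ such that $W(z)-z$ changes sign $N\geqslant1$ times. Then some system \eqref{cf} with $4\ell+2$ separation lines has at least $N$ nested hyperbolic limit cycles.

If $W=V^{-1}\circ U$, where the words $U$ and $V$ consist of positive letters and have total length $\ell$, then the system can be chosen with exactly one equilibrium.
\end{proposition}

\begin{proof}
Approximate each letter of $W$ as in Lemma \ref{letters} and apply Lemma \ref{models}(b). We obtain a model $A\circ\tau_0\circ B$ with $4\ell-1$ zones, defined on $[z_0,z_N]$, whose difference with the identity still changes sign $N$ times. Write $B(A(v))=a(v+b)$ with $a>0$. Then $a(\tau_0(v)+b)-v$ changes sign $N$ times.

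For $R>0$ large, we add a translation zone at each end of the block so that the transition map becomes
\[
\tau(v)=\tau_0(v-R)+b+R/a .
\]
The new block has $4\ell+1$ zones and occupies some interval $[x_-,x_+]$. The function $a\tau(v)-v$ changes sign $N$ times on a compact interval $J\subset(0,\infty)$, on which $\tau$ is defined and positive.

We extend the block to the whole line by
\[
(f,g)=(T_L,\,x-x_-)\ \text{ for } x<x_-,\qquad (f,g)=(T_R,\,x-x_+)\ \text{ for } x>x_+,
\]
where $T_L,T_R\in(-2,2)$. This defines a continuous system \eqref{cf} with $4\ell+2$ separation lines. In each outer zone, \eqref{xv} is a linear focus or center whose equilibrium $(x_\pm,0)$ lies on the boundary. The two Poincar\'e half-maps are therefore $v\mapsto-M_Lv$ and $v\mapsto-M_Rv$, where
\[
M_{L,R}=\exp\Big(\pi T_{L,R}\big/\sqrt{4-T_{L,R}^2}\Big)
\]
can be any two positive numbers.

Follow the orbit through $(x_+,v)$ with $v\in J$. It crosses the block, turns in the left zone, and comes back to the line $x=x_-$ at height $-M_L\tau(v)$. Put $C=\int_{x_-}^{x_+}(|f|+|g|)\,dx$, and take $M_L$ so large that $M_L\tau>C+1$ on $J$. By \eqref{abel}, the orbit then crosses the block again within the region $v<-1$, and its height changes by at most $C$. Finally, it turns in the right zone. Hence the Poincar\'e map is defined on $J$ and has the form
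\[
P(v)=M_R\,Q(v),\qquad |Q(v)-M_L\tau(v)|\leqslant C,
\]
where $Q$ is analytic and does not depend on $M_R$.

Choose $M_R=a/M_L$. Then $|P-a\tau|\leqslant aC/M_L$, so $P(v)-v$ changes sign $N$ times if $M_L$ is large enough. In particular, the analytic function $Q(v)/v$ is not constant, and it has finitely many critical values on $J$. After a small change of $M_R$, the number $1/M_R$ is not one of them. Now $P$ has at least $N$ fixed points, and $P'\neq1$ at each of them. The corresponding hyperbolic limit cycles are distinct. They are nested because all of them surround the segment $[x_-,x_+]\times\{0\}$ of the $(x,v)$-plane.

Suppose that $W=V^{-1}\circ U$ as in the statement. Then the letters of $U$ are realized by positive blocks, and these lie to the right of the negative blocks that realize $V^{-1}$. So there is $x_*$ such that $(x-x_*)g(x)\geqslant0$ for all $x\in\R$. Replace $g(x)$ by $g(x)+\varepsilon(x-x_*)$ with $\varepsilon>0$ small. The separation lines do not change, the hyperbolic limit cycles persist, and $x_*$ becomes the only zero of $g$.
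\end{proof}

\subsection{Envelopes of segments}
Consider $L$ segments in the plane, given as the graphs of affine functions $s_j$ over intervals $[l_j,r_j]$ with $l_j<r_j$. We say that segment $j$ is \emph{on top at $u$} if the following three conditions hold: $u$ is not an endpoint of any of the intervals; $u\in(l_j,r_j)$; and $s_j(u)>s_k(u)$ for every $k\neq j$ with $u\in(l_k,r_k)$. We use the following result, which is usually stated for lower envelopes.

\medskip
\noindent{\bf Wiernik--Sharir Theorem.} (\cite{WS}; see also \cite[Section 7.2]{M}) {\it There is $c_0>0$ with the following property. For every sufficiently large $L$ there are $L$ segments and points $u_0<\dots<u_p$, with $p\geqslant c_0L\,\alpha(L)$, such that some segment is on top at each $u_i$ and the segments on top at consecutive points are different.}
\medskip

\begin{lemma}\label{signs}
For every sufficiently large $L$ there are $L$ segments, signs $\sigma_1,\dots,\sigma_L\in\{-1,1\}$ and points $u_0<\dots<u_N$, with $N\geqslant c_0L\,\alpha(L)/2$, such that a segment of sign $(-1)^i$ is on top at $u_i$.
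\end{lemma}

\begin{proof}
Take the segments of the theorem above and choose their signs independently and uniformly at random. The segments on top at two consecutive points have opposite signs with probability $1/2$. So some choice of signs produces at least $p/2$ changes. Keep one point from each run of equal signs, and reverse all the signs if necessary.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

By Proposition \ref{real}, we need short words with many fixed points. We look for them near the identity, so we first study which functions can occur as first order displacements.

Let $I$ be a compact interval. A function $h$ is \emph{$\ell$-admissible on $I$} if there is a $C^\infty$ map $(z,\delta)\mapsto W_\delta(z)$, defined on a neighborhood of $I\times\{0\}$, such that each $W_\delta$ is the restriction of a word of length at most $\ell$ and
\[
W_0(z)=z,\qquad \frac{\partial W_\delta}{\partial\delta}(z)\Big|_{\delta=0}=h(z).
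\]
We shall use three properties of this notion.

\smallskip
(i) \emph{On every $I$, affine functions are $1$-admissible, and $e^{\lambda z}$ is $7$-admissible for $\lambda\neq0$.} The first claim is clear. For the second, take the flow of $\dot z=e^{\lambda z}$,
\begin{equation}\label{flow}
z\longmapsto-\frac1\lambda\log\big(e^{-\lambda z}-\lambda\delta\big).
\end{equation}
If $\lambda<0$, this is a word of length five. If $\lambda>0$, it is obtained by applying in turn the seven letters $\lambda z$, $e^z$, $-1/z$, $z+\lambda\delta$, $-1/z$, $\log z$ and $z/\lambda$.

\smallskip
(ii) \emph{If $h$ is $\ell$-admissible on $I$, so is $ah$ for every $a\in\R$. If, in addition, $\tilde h$ is $\tilde\ell$-admissible on $I$, then $h+\tilde h$ is $(\ell+\tilde\ell)$-admissible on $I$.} Use the families $W_{a\delta}$ and $W_\delta\circ\tilde W_\delta$.

\smallskip
(iii) \emph{If $U$ is a word of length at most $k$ defined on $I$, and $h$ is $\ell$-admissible on $U(I)$, then $(h\circ U)/U'$ is $(\ell+2k)$-admissible on $I$.} Use the family $U^{-1}\circ W_\delta\circ U$.

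\smallskip
Let $\V_\ell$ be the set of continuous functions on $\R$ that are, on every compact interval, uniform limits of $\ell$-admissible functions. By (i) and (ii), the set $\V_1$ contains the affine functions, each $\V_\ell$ is closed under multiplication by real constants, and $\V_\ell+\V_{\tilde\ell}\subset\V_{\ell+\tilde\ell}$. The essential point is that a nonlinear operation is also available.

\begin{lemma}\label{exp}
If $h\in\V_\ell$, then $e^h\in\V_{4\ell+28}$.
\end{lemma}

\begin{proof}
Fix a compact interval $I$, and let $I'$ be a compact interval containing $I$ in its interior. Uniform approximation of $h$ gives uniform approximation of $e^h$. We may therefore assume that $h$ itself is $\ell$-admissible on $I'$, with family $W_\delta$.

Fix a small $\delta>0$. Apply (iii) to the word $W_\delta$ and to the $7$-admissible function $e^{z/\delta}$. It follows that
\[
w(z)=\frac{e^{W_\delta(z)/\delta}}{W_\delta'(z)}=e^{z/\delta}E_\delta(z),\qquad\text{where}\quad E_\delta(z)=\frac{e^{(W_\delta(z)-z)/\delta}}{W_\delta'(z)},
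\]
is $(2\ell+7)$-admissible on $I'$. The quotient $(W_\delta(z)-z)/\delta$ extends to a $C^\infty$ function of $(z,\delta)$ which equals $h(z)$ at $\delta=0$. Hence $E_\delta\to e^h$ in $C^1(I)$ as $\delta\to0$.

It remains to remove the factor $e^{z/\delta}$, and we do so with a commutator. With $\delta$ still fixed, let $\Phi_t$ be the flow of $\dot z=e^{-z/\delta}$. By \eqref{flow}, each $\Phi_t$ is a word of length at most seven. Also, $\Phi_t(I)\subset I'$ for small $t$. By (iii), the function $(w\circ\Phi_t)/\Phi_t'$ is $(2\ell+21)$-admissible on $I$. By (ii), the function
\[
\frac{\delta}{2t}\left(\frac{w\circ\Phi_t}{\Phi_t'}-w\right)
\]
is then $(4\ell+28)$-admissible on $I$. As $t\to0$, it converges uniformly on $I$ to
\[
\frac\delta2\,e^{-z/\delta}\Big(w'+\frac w\delta\Big)=E_\delta+\frac\delta2\,E_\delta' .
\]
As $\delta\to0$, the right-hand side converges uniformly on $I$ to $e^h$.
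\end{proof}

We now construct a function that oscillates more times than the factor by which it increases the length.

\begin{lemma}\label{gadget}
There exist integers $K\geqslant2$ and $N\geqslant2K$ and a continuous function $G\colon\R\to\R$ such that
\begin{itemize}
\item[(a)] $(-1)^iG(u_i)>1$ at some points $-1<u_0<\dots<u_N<1$;
\item[(b)] $G\circ h\in\V_{K\ell}$ whenever $h\in\V_\ell$ and $\ell\geqslant1$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\alpha(L)\to\infty$, we can fix $L$ such that Lemma \ref{signs} gives $N\geqslant648L$. Put $K=324L$. After an increasing affine change of the abscissa, all the points $u_i$ lie in $(-1,1)$. After adding a common constant to the functions $s_j$, all the numbers $s_j(u_i)$ are positive. For $\kappa,\Lambda>0$ define
\begin{equation}\label{G}
G(u)=\sum_{j=1}^L\sigma_j\exp\Big(\kappa s_j(u)-e^{\Lambda(u-r_j)}-e^{\Lambda(l_j-u)}\Big).
\end{equation}
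As $\Lambda\to\infty$, the value $G(u_i)$ tends to
\begin{equation}\label{Glim}
\sum_{j:\ l_j<u_i<r_j}\sigma_j\,e^{\kappa s_j(u_i)} .
\end{equation}
As $\kappa\to\infty$, the term of the segment on top dominates this sum and tends to infinity in absolute value. Its sign is $(-1)^i$. Thus (a) holds if we fix first $\kappa$ and then $\Lambda$ large enough.

Let $h\in\V_\ell$. Every affine function of $h$ belongs to $\V_{\ell+1}$. By Lemma \ref{exp}, the functions $e^{\Lambda(h-r_j)}$ and $e^{\Lambda(l_j-h)}$ belong to $\V_{4\ell+32}$. So the argument of the $j$-th outer exponential in $G\circ h$ belongs to $\V_{9\ell+65}$. By Lemma \ref{exp} again, the $j$-th term belongs to $\V_{36\ell+288}\subset\V_{324\ell}$. Adding the $L$ terms gives (b).
\end{proof}

The theorem follows by iterating $G$. Let $h_0(z)=z$ and $h_{m+1}=G\circ h_m$. By Lemma \ref{gadget}(b), we have $h_m\in\V_{K^m}$.

We claim that $h_m$ takes values of modulus at least one and of alternating signs at some points $z_0<\dots<z_{N^m}$. For $m=0$ take the points $-1$ and $1$. Assume the claim for $m$. By the intermediate value theorem, inside each of the $N^m$ intervals $(z_{i-1},z_i)$ the function $h_m$ takes the values $u_0,\dots,u_N$, either in this order or in the reverse order. By Lemma \ref{gadget}(a), at those points $h_{m+1}$ has modulus greater than one and changes sign $N$ times. Altogether there are at least $N^{m+1}$ changes of sign, and an alternating subsequence proves the claim for $m+1$.

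Choose a $K^m$-admissible function $h$ with $|h-h_m|<1$ on $[z_0,z_{N^m}]$, and let $W_\delta$ be its family of words. Since
\[
W_\delta(z_i)-z_i=\delta\,h(z_i)+O(\delta^2),
\]
the function $W_\delta(z)-z$ changes sign $N^m\geqslant(2K)^m$ times for small $\delta>0$. By Proposition \ref{real}, some system with at most $4K^m+2$ separation lines has at least $(2K)^m$ nested hyperbolic limit cycles.

Finally, put $\gamma=\log2/\log K$. Given $n\geqslant6$, let $m$ be the largest integer with $4K^m+2\leqslant n$. Then
\[
(2K)^m=(K^m)^{1+\gamma}>\Big(\frac{n-2}{4K}\Big)^{1+\gamma}.
\]
For any fixed $c\in(0,\gamma)$, the right-hand side exceeds $n^{1+c}$ when $n$ is large. This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{second}}\label{sec:second}

To have only one equilibrium we must use the second part of Proposition \ref{real}. So we cannot alternate positive and negative letters, and Lemma \ref{exp} is no longer available. Instead, we encode the slopes of the segments in an increasing sequence of exponents.

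Take the segments, the signs and the points of Lemma \ref{signs}, and write $s_j(u)=a_ju+b_j$. After adding a common linear function and relabeling, we may assume that $0\leqslant a_1\leqslant\dots\leqslant a_L$. Let $d>0$ be the least distance from a point $u_i$ to an endpoint $l_j$ or $r_j$. Fix $\varepsilon>0$ such that $\varepsilon|s_j(u_i)|<d/2$ for all $i$ and $j$, and put
\[
R_0=1,\qquad R_j=1+\varepsilon a_j\quad(j=1,\dots,L).
\]
For $\kappa>0$, let $A_j=e^{\kappa R_jl_j}$ and $B_j=e^{\kappa R_jr_j}$. For $z>0$ define
\begin{equation}\label{mel}
q_j(z)=\frac{\sigma_j\,e^{\kappa\varepsilon b_j}B_j\,z^3}{(z+A_j)(z+B_j)},\qquad
D(z)=\sum_{j=1}^L\frac{R_L}{R_j}\,\frac{q_j(z^{R_j})}{z^{R_j}} .
\end{equation}
Direct substitution gives
\[
e^{-\kappa u}D(e^{\kappa u})=\sum_{j=1}^L\frac{R_L}{R_j}\,
\frac{\sigma_j\,e^{\kappa\varepsilon s_j(u)}}{\big(1+e^{\kappa R_j(l_j-u)}\big)\big(1+e^{\kappa R_j(u-r_j)}\big)} .
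\]
Take $u=u_i$ and let $\kappa\to\infty$. If $u_i\in(l_j,r_j)$, the product of the two parentheses tends to one. Otherwise it is at least $e^{\kappa d}$, and the $j$-th term is $O(e^{-\kappa d/2})$. By the choice of $\varepsilon$, the term of the segment on top dominates all the others. We can therefore fix $\kappa$ such that
\begin{equation}\label{alt}
(-1)^iD(z_i)>0,\qquad z_i=e^{\kappa u_i},\qquad i=0,\dots,N.
\end{equation}

Next we replace the functions $q_j$ by functions that positive letters can produce. Since $A_j\neq B_j$, each $q_j$ is an affine function plus a linear combination of $1/(z+A_j)$ and $1/(z+B_j)$. Let $\theta_a(z)=(z+a)\log(z+a)$ for $a>0$. Then
\[
\frac1{z+a}=\lim_{\eta\to0}\frac{\theta_{a+\eta}(z)-2\theta_a(z)+\theta_{a-\eta}(z)}{\eta^2}.
\]
The finitely many strict inequalities \eqref{alt} thus remain true when each $q_j$ in the definition of $D$ is replaced by a suitable function
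\[
\tilde q_j=\psi_j+\sum_{k=1}^6c_{jk}\,\theta_{a_{jk}},
\]
where $\psi_j$ is affine, $c_{jk}\in\R$ and $a_{jk}>0$. Let $\tilde D$ be the resulting sum.

For small $\delta>0$ we build two words $U_\delta$ and $V_\delta$ in $L$ stages. At stage $j$, we proceed as follows.
\begin{itemize}
\item Both words apply the map $z\mapsto z^{R_j/R_{j-1}}$.
\item The word $U_\delta$ applies $z\mapsto z+\delta\psi_j(z)$.
\item For $k=1,\dots,6$, the map $z\mapsto(z+a_{jk})^{1+\delta|c_{jk}|}-a_{jk}$ is applied by $U_\delta$ if $c_{jk}>0$, and by $V_\delta$ if $c_{jk}<0$.
\end{itemize}
All the exponents are at least one. Hence both words consist of positive letters, and their total length is at most $(2+1+18)L=21L$.

For $\delta=0$, both words send $z$ to $z^{R_j}$ after $j$ stages. An infinitesimal change of the logarithm of this intermediate value is multiplied by $R_L/R_j$ in the logarithm of the final value. Consequently,
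\[
\log U_\delta(z)-\log V_\delta(z)=\delta\,\tilde D(z)+O(\delta^2),
\]
uniformly on compact subsets of $(0,\infty)$. For small $\delta>0$, the word $W=V_\delta^{-1}\circ U_\delta$ is defined on $[z_0,z_N]$, and $W(z_i)-z_i$ has sign $(-1)^i$.

By Proposition \ref{real}, some system with at most $84L+2$ separation lines and exactly one equilibrium has at least $N\geqslant c_0L\,\alpha(L)/2$ nested hyperbolic limit cycles. Given a large $n$, take $L=\lfloor(n-2)/84\rfloor$. Since $\alpha(L)\geqslant\alpha(n)-1$ for large $n$, Theorem \ref{second} follows. \qed

\section{Illustrative example}\label{sec:ex}

A small configuration shows how one segment can account for several changes of sign. Consider the three segments
\[
s_1(u)=4u-18\ \text{ on }[\tfrac12,\tfrac{11}2],\qquad
s_2(u)=2u-13\ \text{ on }[\tfrac32,\tfrac{15}2],\qquad
s_3(u)=0\ \text{ on }[\tfrac72,\tfrac{17}2].
\]
At $u=1,\dots,8$, the segments on top are
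\[
1,\ 2,\ 1,\ 3,\ 1,\ 3,\ 2,\ 3.
\]
A segment returns to the top either because it overtakes the one that covered it or because that one ends.

Take $\sigma_1=1$, $\sigma_2=\sigma_3=-1$ and $\kappa=1$. At $u=1,\dots,6$, the sums \eqref{Glim} are
\begin{gather*}
e^{-14},\qquad e^{-10}-e^{-9},\qquad e^{-6}-e^{-7},\\
e^{-2}-e^{-5}-1,\qquad e^{2}-e^{-3}-1,\qquad -e^{-1}-1 .
\end{gather*}
Their signs alternate. Hence, for large $\Lambda$, the function \eqref{G} has three terms and changes sign five times. Without the inner exponentials, which switch each term on and off, Descartes' rule of signs would allow only two changes.

The ratio between changes of sign and terms is $5/3$ here. The Wiernik--Sharir theorem makes this ratio arbitrarily large, while the number of zones needed for each term stays fixed. Once the ratio exceeds the constant $324$ in the proof of Lemma \ref{gadget}, every iteration of $G$ multiplies the number of limit cycles by more than it multiplies the length of the word. The families of segments known to reach such a ratio are enormous, and this is why the exponent $c$ is so small.

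\section{Conclusions and open questions}\label{sec:concl}

We have seen that the number of limit cycles of a continuous piecewise linear system is not bounded by any multiple of the number of zones. This holds even when the zones are parallel strips and there is only one equilibrium. For the whole family \eqref{sys}, bounds of the form $n(\log n)^k$ fail as well. In particular, counting parameters does not predict the order of $H(n)$. The limit cycles that we construct are hyperbolic and cross all the separation lines transversally. They therefore survive every sufficiently small change of the coefficients, including changes that destroy the continuity of the vector field.

Three questions remain open here. The first is whether $H(n)$ is bounded by a polynomial. Our method reduces further lower bounds to finding functions in $\V_\ell$ with many changes of sign. The second is whether a power $n^{1+c}$ can be reached with only one equilibrium. The third is whether the subfamily \eqref{ton} admits a linear bound. The proof of Theorem \ref{second} uses many zones in which $g$ comes close to zero, and such zones are not available when $g(x)=x$.

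\begin{thebibliography}{99}

\bibitem{AVK}
A.~A. Andronov, A.~A. Vitt, and S.~E. Khaikin.
\newblock {\em Theory of oscillators}.
\newblock Dover, New York, 1987.

\bibitem{B}
D.~A. Barrington.
\newblock Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$.
\newblock {\em J. Comput. System Sci.}, 38:150--164, 1989.

\bibitem{BC}
M.~Ben-Or and R.~Cleve.
\newblock Computing algebraic formulas using a constant number of registers.
\newblock {\em SIAM J. Comput.}, 21:54--58, 1992.

\bibitem{CCJL}
S.~Cai, H.~Chen, J.~Jin, and Y.~Lu.
\newblock Bounds on the maximum number of limit cycles of piecewise linear Li\'enard systems I. The continuous case.
\newblock arXiv:2610.10050, 2026.

\bibitem{CFN1}
V.~Carmona, F.~Fern\'andez-S\'anchez, and D.~D. Novaes.
\newblock A new simple proof for Lum--Chua's conjecture.
\newblock {\em Nonlinear Anal. Hybrid Syst.}, 40:100992, 2021.

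\bibitem{CFN2}
V.~Carmona, F.~Fern\'andez-S\'anchez, and D.~D. Novaes.
\newblock Uniform upper bound for the number of limit cycles of planar piecewise linear differential systems with two zones separated by a straight line.
\newblock arXiv:2210.12125, 2022.

\bibitem{CFPT}
V.~Carmona, E.~Freire, E.~Ponce, and F.~Torres.
\newblock On simplifying and classifying piecewise-linear systems.
\newblock {\em IEEE Trans. Circuits Systems I}, 49:609--620, 2002.

\bibitem{CJLL}
H.~Chen, J.~Jin, S.~Li, and Y.~Lu.
\newblock Bounds on the maximum number of limit cycles of piecewise linear Li\'enard systems II. The discontinuous case.
\newblock arXiv:2610.11916, 2026.

\bibitem{CLZZ}
H.~Chen, Z.~Li, R.~Zhang, and X.~Zhang.
\newblock The number of limit cycles of piecewise linear Li\'enard systems.
\newblock arXiv:2608.19542, 2026.

\bibitem{DR}
F.~Dumortier and R.~Roussarie.
\newblock Multi-layer canard cycles and translated power functions.
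\newblock {\em J. Differential Equations}, 244:1329--1358, 2008.

\bibitem{FPRT}
E.~Freire, E.~Ponce, F.~Rodrigo, and F.~Torres.
\newblock Bifurcation sets of continuous piecewise linear systems with two zones.
\newblock {\em Internat. J. Bifur. Chaos Appl. Sci. Engrg.}, 8:2073--2097, 1998.

\bibitem{HS}
S.~Hart and M.~Sharir.
\newblock Nonlinearity of Davenport--Schinzel sequences and of generalized path compression schemes.
\newblock {\em Combinatorica}, 6:151--177, 1986.

\bibitem{LQS}
J.~Liu, C.~Qin, and X.~Sun.
\newblock A power lower bound for the Hilbert numbers of planar polynomial vector fields.
\newblock arXiv:2611.37789, 2026.

\bibitem{LC}
R.~Lum and L.~O. Chua.
\newblock Global properties of continuous piecewise linear vector fields. Part I: Simplest case in $\mathbb R^2$.
\newblock {\em Internat. J. Circuit Theory Appl.}, 19:251--307, 1991.

\bibitem{Lu}
E.~Lundberg.
\newblock A quartic lower bound for the Hilbert number.
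\newblock arXiv:2612.01169, 2026.

\bibitem{M}
J.~Matou\v{s}ek.
\newblock {\em Lectures on discrete geometry}.
\newblock Graduate Texts in Mathematics 212, Springer, New York, 2002.

\bibitem{T}
A.~Tonnelier.
\newblock The McKean's caricature of the FitzHugh--Nagumo model I. The space-clamped system.
\newblock {\em SIAM J. Appl. Math.}, 63:459--484, 2002.

\bibitem{WS}
A.~Wiernik and M.~Sharir.
\newblock Planar realizations of nonlinear Davenport--Schinzel sequences by segments.
\newblock {\em Discrete Comput. Geom.}, 3:15--47, 1988.

\bibitem{XY}
Z.~Xu and J.~Yu.
\newblock A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line.
\newblock arXiv:2610.39490, 2026.

\end{thebibliography}

\end{document}
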